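\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Signatures of nodes on spectrahedral symmetroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The real nodes of a transversal spectrahedral symmetroid of degree $n$ come in $\lfloor n/2\rfloor$ signatures. We prove that, subject to a parity condition, any positive numbers of nodes can be prescribed for these signatures, as long as their sum is at most $\binom{n+1}{3}-O(n^{14/5})$. This range is asymptotically optimal. If signatures may be missing, the same holds for sums between $2$ and a fixed fraction of $\binom{n+1}{3}$.
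\end{abstract}

\section{Introduction}

A spectrahedron is the convex set on which a real symmetric matrix of linear forms is semidefinite. Such sets are the domains of semidefinite programs. A three-dimensional spectrahedron is given by a \emph{pencil}
\[
A(x)=x_0A_0+x_1A_1+x_2A_2+x_3A_3
\]
of real symmetric $n\times n$ matrices with a positive definite member. Its boundary lies on the surface $\det A(x)=0$ in $\mathbb P^3$, a \emph{spectrahedral symmetroid}. For generic $A$ this surface is \emph{transversal}: its singular points are $N=\binom{n+1}{3}$ nodes, at which $A(x)$ has corank two \cite{HT}.

Let $\rho$ be the number of real nodes and $\sigma$ the number of nodes on the spectrahedron. For quartics the possible pairs $(\rho,\sigma)$ were determined by Degtyarev and Itenberg \cite{DI}, and explicit examples are in \cite{ORSV}. For quintics they were determined by Brysiewicz, Kozhasov and Kummer \cite{BKK}, who certified a numerically found example of each of $65$ pairs. In both degrees the only conditions are that $\rho$ and $\sigma$ are even, $0\le\sigma\le\rho\le N$ and $\rho\ge2$. By \cite{FRS}, the value $\rho=0$ occurs exactly for $n\equiv0,\pm1\pmod 8$. A pencil with $N$ real points of corank two is known for every $n$ from the physics of molecular magnets \cite{KG}.

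In higher degree the pair $(\rho,\sigma)$ records only a small part of the location of the nodes. If the matrix at a real node has $n_+$ positive and $n_-$ negative eigenvalues, we call $\min(n_+,n_-)$ its \emph{level}. Let $\rho_i$ be the number of real nodes of level $i$. The \emph{signature type} of the symmetroid is
\[
(\rho_0,\rho_1,\dots,\rho_{n'}),\qquad n'=\lfloor n/2\rfloor-1.
\]
The real surface consists of nested layers, traced out by the ordered eigenvalues, and $\rho_i$ counts the points where the layers $i+1$ and $i+2$ touch. We have $\sigma=\rho_0$ and $\rho=\sum\rho_i$. Thus \cite{DI,BKK} classify the signature types for $n=4,5$. Our main result extends this classification to large degree.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\rho_0,\dots,\rho_{n'}$ be nonnegative integers with sum $\rho$, and assume that
\begin{itemize}
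\item[(a)] all $\rho_i$ are positive and $\rho\le\binom{n+1}{3}-Cn^{14/5}$, or
\item[(b)] $2\le\rho\le n^3/C$.
\end{itemize}
Then $(\rho_0,\dots,\rho_{n'})$ is the signature type of a transversal spectrahedral symmetroid of degree $n$ if and only if all $\rho_i$ are even, except that $\rho_{n'}$ is odd when $n\equiv2\pmod4$.
\end{thm}

Since $\rho\le\binom{n+1}{3}$ always holds, the range in (a) is asymptotically optimal. While there are only $O(n^6)$ pairs $(\rho,\sigma)$, we obtain the following count.

\begin{cor}\label{cor:count}
The number of signature types in degree $n$ is $\big((\sqrt{\mathrm e/6}+o(1))\,n\big)^n$.
\end{cor}

We conjecture that the parity condition suffices whenever $2\le\rho\le N$. We do not prove this. The last $Cn^{14/5}$ values of $\rho$ are not covered, and vectors with zero entries are covered only in the range (b). We also do not compute $C$, so the theorem says nothing about small degrees.

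In Section \ref{sec:prel} we prove that the parity condition is necessary and reduce the construction to finding zeros of certain complex functions on spheres. Section \ref{sec:model} treats a model for these functions, and Section \ref{sec:chains} constructs them. The construction perturbs repeatedly along fixed lines, an idea taken from Harnack's construction of real curves \cite{Har} and Viro's patchworking \cite{Viro}. In Section \ref{sec:proof} we distribute the zeros among the levels.

\section{Preliminary results}\label{sec:prel}

We identify $\R^3$ with the chart $x_0=1$, with coordinates $z=x_1+\ii x_2$ and \emph{height} $y=x_3$. The \emph{index} of a matrix is its number of negative eigenvalues. When several parameters tend to limits in a stated order, each is taken close enough to its limit in terms of all earlier ones. Limits and the symbol $o(\cdot)$ are understood in this sense.

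A smooth three-parameter family of real symmetric matrices is \emph{regular} if, at every real point of corank at least two, the corank is two and the entries of the $2\times2$ Schur complement are local coordinates. We call these points its real nodes. They persist, with their indices, under small perturbations. It therefore suffices to construct regular pencils with a definite member, since a generic small perturbation makes them transversal.

\subsection{Parity and gluing}

The first lemma extends the argument given for $\rho_0$ in \cite[Section 2]{BKK}.

\begin{lemma}\label{lem:parity}
Every signature type satisfies the parity condition of Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
The matrices of corank at least two form a variety of degree $N$, and corank three has codimension six \cite{HT}. So the pencil is regular, and we may assume that it is a generic hyperplane section of a generic pencil in five variables. The corank two points of the latter form a smooth curve, and the level is constant on each real component. Suppose it equals $i$ with $2i\ne n-2$. Choosing at each point the unit representative of index $i$ lifts the component to $S^4$. Hence it meets the hyperplane in an even number of points, and $\rho_i$ is even. Finally, $\rho\equiv N\pmod2$, and $N$ is odd exactly for $n\equiv2\pmod4$.
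\end{proof}

We view pencils as families of quadratic forms. A linear form $\varphi$ is \emph{good} at a point if it vanishes on no nonzero vector of the kernel there.

\begin{lemma}\label{lem:glue}
Let $A,B$ be regular pencils whose real surfaces meet only in $\R^3$. Let $\varphi,\varphi'$ be good for $A,B$, respectively, at all common points. Then $(A\oplus B)+\tau x_0\varphi\varphi'$ is regular for small $\tau>0$. Its real nodes correspond to those of $A$ and of $B$, with the index of the other summand added.
\end{lemma}

\begin{proof}
Near a common point, take the Schur complement onto the two kernel vectors. Its off-diagonal entry vanishes identically for $\tau=0$ and has nonzero derivative in $\tau$. So it is nonzero nearby for small $\tau>0$. At all other points one summand is invertible.
\end{proof}

The quaternionic matrix in the next proof is a variant of the examples in \cite{FRS}.

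\begin{lemma}\label{lem:raise}
Let $A$ be a regular pencil, positive definite at the origin, whose real surface lies in $\R^3$. Let $\Theta$ be a finite set of nonzero heights at which a linear form $\varphi$ is good. Let $n_0=8b+r\ge|\Theta|$ with $b\ge1$ and $-1\le r\le2$. Then there is a regular pencil, larger by $n_0$ and definite at the origin, with exactly the following real nodes:
\begin{itemize}
\item one near each real node of $A$, with the index raised by the number of elements of $\Theta$ between $0$ and its height;
\item if $r=2$, one node with $n_+=n_-$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend the numbers $1/\theta$, $\theta\in\Theta$, by numbers near zero to a list $\mu_1>\dots>\mu_{n_0}$. We first construct a regular pencil $B$ with $B(x_0,0,0,x_3)=\diag(x_0-\mu_jx_3)$. For this we may shift all $\mu_j$ by a constant. So assume $\mu_{4b}>0>\mu_{4b+r+1}$ if $r\ge0$, and $\mu_{4b}=0$ if $r=-1$.

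Put $k=\min(4b,4b+r)$ and $\bar x=(x_1,x_2,x_3)$. For $j\le k$ let $x_0p_j(x)=|\bar x|^2$ be the sphere with diameter $[1/\mu_{n_0+1-j},1/\mu_j]$ on the $y$-axis. These spheres are strictly nested. Let $J$ consist of the first $k$ columns of the matrix of multiplication by the imaginary quaternion $\bar x$ on $\mathbb H^b$. Then $J^{\mathsf T}J=|\bar x|^2I$, so
\begin{equation}\label{eq:quat}
\begin{pmatrix}\diag(p_j)&J^{\mathsf T}\\ J&x_0I_{4b}\end{pmatrix}
\end{equation}
has corank one on the spheres and, if $r=-1$, on the plane at infinity. Elsewhere it is invertible. For $r=1,2$ take the direct sum with, respectively,
\[
(x_0-\mu_{4b+1}x_3)\qquad\text{or}\qquad
\begin{pmatrix}x_0-\mu_{4b+1}x_3&\delta x_1\\ \delta x_1&x_0-\mu_{4b+2}x_3\end{pmatrix}.
\]
For small $\delta>0$ this summand is positive definite on the largest ball. A congruence now gives $B$. It has no real node, except for $(0:0:1:0)$ when $r=2$. In that case $A$ and \eqref{eq:quat} have $n_+=n_-$ at this point, because they are invertible on $x_0=0$, where $x$ can be joined to $-x$.

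As $\delta'\to0$, the pencil $B(x_0,\delta'x_1,\delta'x_2,x_3)$ tends to $\diag(x_0-\mu_jx_3)$ on a ball containing the surface of $A$. So the sum of the coordinates is good for it there, and the two surfaces meet only near the heights in $\Theta$. Now apply Lemma \ref{lem:glue}.
\end{proof}

\subsection{Chains}

Fix $m\ge1$. On the product of the unit sphere $|z|^2+y^2=1$ with a line with coordinate $w$, put
\[
\ell_k=w-\re(\mathrm e^{2\pi\ii k/m}z^2),\qquad L_k=\ell_1\cdots\ell_{k-1}\qquad(1\le k\le m).
\]
The surfaces $\Sigma_k=\{\ell_k=0\}$ are the \emph{sheets}. The \emph{depth} of a point is the number of negative $\ell_k$.

\begin{Def}
A \emph{chain} consists of complex numbers $S_{ab}=S_{ba}$ for $2\le a,b\le m$ and functions $W_{hk}$ for $1\le h<k\le m$. Each $W_{hk}$ is a complex multiple of $w$ plus a complex polynomial of degree at most two in $z,\bar z,y$. Put $P_{aa}=1$ and
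\begin{gather*}
P_{ak}=\sum_{a\le h<k}P_{ah}W_{hk}\,\ell_{h+1}\cdots\ell_{k-1},\qquad P_k=P_{1k},\\
R_k=\sum_{2\le a,b\le k}S_{ab}L_aL_bP_{ak}P_{bk},\qquad \Phi_k=P_k^2+R_k .
\end{gather*}
The \emph{zeros} of the chain are the zeros of the maps $\Phi_k\colon\Sigma_k\to\C$. The chain is \emph{simple} if each zero is nondegenerate and lies on only one sheet. A height is \emph{free} if, for all $k$, we have $|R_k|<|P_k|^2$ at all points of $\Sigma_k$ of that height.
\end{Def}

Thus $P_{ak}$ is a sum over the increasing paths from $a$ to $k$. A path contributes the product of the $W_{hj}$ along its steps and of the $\ell_j$ that it skips.

\begin{prop}\label{prop:real}
Consider a simple chain and a closed set $\Theta\not\ni-1$ of free heights. There are regular pencils as follows, each positive definite at the origin and each with a linear form that is good at the heights in $\Theta$.
\begin{itemize}
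\item[(a)] A pencil of size $4m$ whose real surface is arbitrarily close to the unit sphere. It has one real node of index $2l$ near $(z,y)$ for each zero $(z,y,w)$ of depth $l$. Its only other real nodes lie near the south pole, two of index $2l$ for each $0\le l<m$.
\item[(b)] A pencil of size $16m$ with only the real nodes coming from the zeros. Its real surface is arbitrarily close to the union of the unit sphere and concentric spheres of radii greater than $2$.
\end{itemize}
\end{prop}

\begin{proof}
We use parameters $\gamma,\eps,\tau,\delta\to0$, in this order.

\emph{Step 1: a triangular matrix.} On the unit sphere let $\nu=(\nu_1,\nu_2)$ be a locally chosen unit kernel vector of
\[
X=\begin{pmatrix}x_0-y&z\\ \bar z&x_0+y\end{pmatrix}.
\]
Then $\nu_1/\nu_2=-z/(1-y)$, and $\nu_1$ vanishes only at the south pole. In case (b) use $\nu=(1,0)$ instead. For $\gamma\in\C$ of fixed generic argument and $v\in\C^m$ put
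\[
F(v)=\nu_1^2\Big(v_1^2+\sum S_{ab}v_av_b\Big)-\gamma^2\nu_2^2v_1^2 .
\]
Let $v^{(k)}$ have entries $L_aP_{ak}$ for $a\le k$ and $0$ for $a>k$. Then $F(v^{(k)})=\nu_1^2\Phi_k-\gamma^2\nu_2^2P_k^2$ has a nondegenerate zero on $\Sigma_k$ near each zero of $\Phi_k$. At the south pole all sheets meet, so there $R_k=0$ and $P_k\ne0$. Hence in case (a) there are exactly two more zeros, both nondegenerate, with $z\sim\pm2\gamma$. The numbers $\re(\mathrm e^{2\pi\ii k/m}\gamma^2)$ are distinct. So these zeros lie on only one sheet, and each depth occurs for exactly one $k$.

Let $U$ be upper triangular with diagonal entries $\ell_k$ and entries $-W_{hk}$ above the diagonal. At a point of $\bigcup\Sigma_k$, take the largest $k$ with $\ell_k=0$. The first $k$ entries of $v^{(k)}$ form the last column of the adjugate of the leading $k\times k$ block of $U$. This column is nonzero, since $F(v^{(k)})\ne0$ or $L_k\ne0$. Hence $\ker U=\C v^{(k)}$. At heights in $\Theta$, every nonzero $v\in\ker U$ satisfies
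\begin{equation}\label{eq:ineq}
|F(v)-\nu_1^2v_1^2|<|\nu_1v_1|^2 .
\end{equation}

\emph{Step 2: a Hermitian matrix.} Let $H$ be Hermitian with $H_{kk}=\ell_k$ and $H_{hk}=-\eps^{k-h}W_{hk}$ for $h<k$. The coefficient $G$ of $w$ in $H$ is a constant matrix close to $I$. With $D=\diag(\eps^{k-1})$ we have $DHD^{-1}=U+O(\eps^2)$. By compactness, $H$ has corank at most one everywhere. Moreover, if $u$ spans $\ker H$, then the zeros of $F(Du)$ on $\{\det H=0\}$ are nondegenerate and correspond to those of Step 1. Since $H\to\diag(\ell_k)$, the index of $H$ at such a zero is its depth.

\emph{Step 3: a real form.} On $\C^m=\R^{2m}$ consider $Q(u)=u^*Hu+\tau\re F(Du)$. Near $\{\det H=0\}$ let $\mu$ be the small eigenvalue of $H$, with unit eigenvector $u$. Then $\partial\mu/\partial w>0$. The Schur complement of $Q$ onto $\C u$ is
\[
t\longmapsto\mu|t|^2+\tau\re\big(t^2F(Du)\big)+O(\tau^2).
\]
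After dividing its traceless part by $\tau$, the equations for its vanishing tend to $\mu=F(Du)=0$. So $Q$ is regular, with one node of index $2l$ for each zero of depth $l$.

If $u\ne0$ lies in $\ker Q$, then $Q(\mathrm e^{\ii\vartheta}u)$ is stationary at $\vartheta=0$, so $F(Du)$ is real. At heights in $\Theta$ the vector $v=Du$ still satisfies \eqref{eq:ineq}. Hence $\nu_1^2u_1^2\notin\ii\R$, and $\varphi=\re((1+\ii)\nu_1u_1)$ is good there.

\emph{Step 4: a pencil.} In case (a), the Hermitian forms in $\nu$ are exactly the affine functions on the sphere, and $F(Du)$ is a quadratic form in $\nu\otimes u$. So there is a real pencil $A'$ on $\C^2\otimes\C^m=\R^{4m}$ whose value on $\nu\otimes u$, at points of the sphere, is $Q(u)-w\,u^*Gu$. Take $X\otimes G+\delta A'$. Its real surface consists of points $(1+\delta w:x_1:x_2:x_3)$ with $|\bar x|=1$ and $w$ bounded. There the Schur complement onto $\nu\otimes\C^m$ is $\delta Q+O(\delta^2)$, and the complementary block is positive definite. Since $\varphi$ is linear in $\nu\otimes u$, this proves (a).

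In case (b), apply a constant congruence so that the coefficient of $w$ in $Q$ is $2I$. Replace $X\otimes G$ by the sum of $2m$ pencils \eqref{eq:quat} of size $8$, each with $p_1=x_0$. Choose all their other spheres concentric, with distinct radii greater than $2$. On the unit sphere each summand has the kernel vector $(1,0,0,0,0,-x_1,-x_2,-x_3)$. So $A'$ can again be chosen to give the Schur complement $\delta Q+O(\delta^2)$. Write $\varphi$ in the first coordinates of the summands, and add the second, third and fourth coordinates of all summands. This leaves $\varphi$ unchanged on the kernel over the unit sphere and makes it good on the outer spheres.
\end{proof}

\section{A model in two variables}\label{sec:model}

Fix $r\ge1$ and even numbers $d\ge4$ and $2\le d_t\le d$ for $1\le t\le r$. We use positive parameters in the following order:
\begin{equation}\label{eq:order}
\alpha\to0;\quad\text{then, for }t=1,\dots,r:\quad T_{t,1},\dots,T_{t,d_t-1}\to\infty,\quad\beta_t\to0,\quad T_{t,d_t}\to\infty .
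\end{equation}
Define $\eta_t$ by $(\eta_1\cdots\eta_t)^{-1}=T_{t,1}\cdots T_{t,d_t-1}\,T_{t,d_t}^{\,d-d_t+1}$. Each star below stands for an arbitrary nonzero real constant, independent of the parameters. Put
\[
f_0=*\,y^d,\qquad f_t=(-1)^t\eta_tf_{t-1}+g_t,\qquad g_t=\sum_{u=0}^{d_t-1}\frac{*\,y^u}{T_{t,1}\cdots T_{t,u}} .
\]
Let $a_1=0$, $a_t=*\alpha$ for $t\ge2$, and $b_t=|{*}|\beta_t$. With $E_0=0$ and $\lambda=\ii s+(-1)^t\eta_t$, define
\begin{equation}\label{eq:model}
E_t(s)=E_{t-1}(0)\lambda^2+a_t\lambda+\ii b_t,\qquad
\Psi_t(s,y)=(\ii sf_{t-1}+f_t)^2+E_t(s).
\end{equation}
Note that $E_t(s)=o(1+s^2)$ and $E_t(0)=\ii b_t+O(\eta_t)$, where $\eta_t=o(b_t^2)$. In particular, for $t\ge2$ the coefficient of $s^2$ in $\Psi_t$ has no real zero.

\begin{lemma}\label{lem:model}
Let $1\le t\le r$.
\begin{itemize}
\item[(i)] The polynomial $f_t$ has exactly $d_t$ real roots, and the $u$-th has absolute value of order $T_{t,u}$. Their signs can be prescribed through the signs of the stars in $g_t$. Outside small neighbourhoods of the roots, relative to their size, $|f_t|$ is bounded below by a positive constant.
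\item[(ii)] All zeros of $\Psi_t$ in $\R^2$ are nondegenerate. For $t=1$ there are two near each real root of $f_1$. For $t\ge2$ there are four near each real root of $f_{t-1}$, two near the $d_t$-th root of $f_t$, and four near each other real root of $f_t$. There are no further zeros.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $f_t=g_t+*\,\eta_1\cdots\eta_ty^d+o(1+\eta_1\cdots\eta_t|y|^d)$. At the scale $T_{t,u}$ exactly two monomials dominate, and their degrees differ by an odd number. At all other scales one monomial dominates. The constant term gives the lower bound.

(ii) For $t=1$ the equation is $f_1+\ii sf_0=\pm\sqrt{-\ii b_1}$, and the claim follows from (i). Let $t\ge2$. A zero satisfies $s^2f_{t-1}^2+f_t^2=o(1+s^2)$, so it lies near a root of $f_t$ or of $f_{t-1}$.

Near a root of $f_t$ use the coordinate $\zeta=f_t+\ii sf_{t-1}$. Near a root of $f_{t-1}$ divide by $-s^2$ and use $\zeta=f_{t-1}-\ii f_t/s$. In both cases zeros have $\zeta=o(1)$. The logarithmic derivative of the other polynomial with respect to $\re\zeta$ is bounded. So the equation takes the form
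\begin{equation}\label{eq:normal}
\zeta^2+\ii(a\im\zeta+b)+o(|\zeta|^2)+o(b^2)=0,
\end{equation}
where the errors have derivatives $o(|\zeta|)$ and $o(b^2)$. The real constants $a,b\to0$ are the values at the root of $(a_t/f_{t-1},\,b_t)$ in the first case and of $(a_t/f_t,\,b_{t-1})$ in the second.

At the $d_t$-th root of $f_t$, the order \eqref{eq:order} gives $a^2=o(b)$. Zeros then satisfy $\zeta=O(\sqrt b)$. With $\zeta=\sqrt b\,\xi$, equation \eqref{eq:normal} tends to $\xi^2+\ii=0$, which has two nondegenerate solutions.

At all other roots $b=o(a^2)$, and zeros satisfy $\zeta=O(a)$. With $\zeta=a\xi$ the equation tends to $\xi^2+\ii\im\xi=0$. Its solutions are the nondegenerate ones $(-1\pm\ii)/2$ and $\xi=0$. For a zero with $\zeta=o(a)$, the real part of \eqref{eq:normal} gives $|\re\zeta|\le2|\im\zeta|+o(b)$. The imaginary part then gives $\im\zeta\sim-b/a$. Put $\zeta=(b/a)\xi$, and divide the real part by $(b/a)^2$ and the imaginary part by $b$. The limit is $\re\xi^2=0$, $\im\xi=-1$, which has two more nondegenerate solutions.
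\end{proof}

\begin{rem}\label{rem:fine}
We also need a \emph{fine} variant. Here $r=1$, $\eta_1=1$, the number $1\le d_1\le d/2$ is arbitrary, and $\beta_1\to0$ comes after all $T_{1,u}$. We choose $g_1$ of degree less than $d$ so that $f_1$ is a constant multiple of $(1+y^2)^{d/2-d_1}\prod_u(y-T_{1,u})^2$. The equation $f_1+\ii sf_0=\pm\sqrt{-\ii b_1}$ then has exactly two nondegenerate solutions near each $T_{1,u}$, and no others.
\end{rem}

\section{Construction of chains}\label{sec:chains}

\subsection{Plans}

The following data say where the zeros of a chain are to be placed.

\begin{Def}
A \emph{plan} has \emph{epochs} $e=1,\dots,q$, odd numbers $3\le K_1\le\dots\le K_q<m$, and integers $0=\omega_0\le\dots\le\omega_q=\Omega$. The indices $K_1+1,\dots,m$ are partitioned into intervals $\{p+1,p+2,\dots\}$ with $p$ odd, called \emph{groups}. Each $K_e$ is one of the numbers $p$. Every group is idle, ordinary or fine.

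A group that is not idle has a depth $0\le l<m$ and an epoch $e$ with $K_e\le p$. With $d=2K_e-2$, it has numbers $r$ and $d_t$ as in Section \ref{sec:model} if it is ordinary, and as in Remark \ref{rem:fine} if it is fine. Its first $r$ indices are \emph{active}. Its \emph{roots} are the pairs $(t,u)$ with $1\le t\le r$ and $1\le u\le d_t$. Each root has an integer \emph{offset} in $[\omega_{e-1},\omega_e]$, and the offsets increase weakly in lexicographic order.
\end{Def}

A root of a fine group has \emph{weight} $2$. A root $(t,u)$ of an ordinary group, with $j=p+t$, has weight
\begin{equation}\label{eq:weight}
4\mu(m-j+1)+4\mu'(m-j).
\end{equation}
Here $\mu=4$ if $t>1$ and $u<d_t$, and $\mu=2$ otherwise. Also $\mu'=4$ if $t<r$, and $\mu'=0$ otherwise.

\begin{prop}\label{prop:chain}
For every plan there are a simple chain and numbers $0=\theta_0<\theta_1<\dots<\theta_{\Omega+1}=1/4$ with the following properties. The heights $\pm\theta_1,\dots,\pm\theta_\Omega$ and all heights with $|y|\ge1/4$ are free. The zeros are partitioned among the roots, each root receiving as many as its weight. For a root of offset $\omega$ in a group of depth $l$, these zeros have depth $l$ and $\theta_\omega<|y|<\theta_{\omega+1}$. If $l\in\{0,m-1\}$, they have $y>0$.
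\end{prop}

The rest of this section proves the proposition. Until the last step we replace the sphere by the cylinder $|z|=1$.

\subsection{The entries}

Give the groups distinct numbers $c=\cos\phi$, with $\pi l/m<\phi<\pi(l+1)/m$ for a group of depth $l$. The equation $w=c$ cuts each sheet $\Sigma_k$ in four vertical lines, given by $2\arg z+2\pi k/m\equiv\pm\phi$. On such a line
\[
\ell_{k'}=\cos\phi-\cos\big(\pm\phi+2\pi(k'-k)/m\big).
\]
For $k'\ne k$ these constants are nonzero, and exactly $l$ of them are negative. The \emph{lines} of an ordinary group are all these lines. For a fine group we keep only one line $z=z_*$ on $\Sigma_{p+1}$ and put $\psi=1-\re(z\bar z_*)$. For the other groups put $\psi=0$.

The parameters form two lists. The first list starts with a common $\alpha$. It continues with the parameters $T_{t,u}$ and $\beta_t$ of all groups and with $T^*_1,\dots,T^*_\Omega\to\infty$. We keep the order within each group, and put the parameter of a root of offset $\omega$ after $T^*_\omega$ and before $T^*_{\omega+1}$. This is possible because offsets increase within groups.

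The second list comes after the first and runs through the groups in order. A group contributes $\eps_j\to0$ for each of its indices $j$, followed by one parameter $\kappa\to0$. After all parameters of the indices up to $K_e$ we insert $Y_e\to\infty$, with the $Y_e$ in the order of the epochs. Put $\theta_\omega=Y_eT^*_\omega$ for $\omega_{e-1}<\omega\le\omega_e$.

Write $\lambda_j=W_{j-1,j}$ and $\Pi_j=\lambda_2\cdots\lambda_j$. Put $\lambda_j=1+y^2$ for $j\le K_1$. For the index $j=p+t$ of a group put
\[
\lambda_j=\ii(w-c)+(-1)^t(\psi+\eps_j\eta_t+\kappa y^2),
\]
with $\eta_t=1$ if $j$ is not active. These functions vanish nowhere on $|z|\le1$.

Now let $j=p+t$ be active, and write $K=K_e$ and $\hat y=y/Y_e$. For $h\le K$ let $\chi_h\in\R$ be the leading coefficient of $\Pi_h$ as a polynomial in $\hat y$. With $M_j=\chi_K\eps_{p+1}\cdots\eps_j$, put
\begin{gather*}
W_{hj}=M_j\chi_h^{-1}(g_{t,2h-2}+g_{t,2h-1}\hat y)\qquad(1\le h<K),\\
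S_{jj}=\ii\beta_tM_j^2,\qquad S_{j-1,j}=\alpha M_{j-1}M_j\quad(t\ge2).
\end{gather*}
In an ordinary group $g_{t,u}=\pm(T_{t,1}\cdots T_{t,u})^{-1}$ for $u<d_t$, and $g_{t,u}=0$ otherwise. The signs, and the real numbers $g_{1,u}$ of a fine group, are chosen below in terms of the first list. All other entries vanish.

The \emph{ratios} of a group are the functions $W_{hj}\Pi_h/\Pi_j$ with $h<K$ and $S_{ab}/(\Pi_a\Pi_b)$, where $j,a,b$ lie in the group. Suppose that all ratios with indices at most $j$ are small at a point of a sheet. By the expansion into paths, $P_j/\Pi_j$ is then close to $1$ and $R_j/\Pi_j^2$ is small. In particular $|R_j|<|P_j|^2$.

\begin{lemma}\label{lem:ratio}
The ratios of a group have the following properties.
\begin{itemize}
\item[(i)] They tend to zero uniformly wherever $|w-c|$ is bounded below.
\item[(ii)] They are $O(1/|y|)$ as $|y|\to\infty$, uniformly in $|z|\le1$, in $w$, and in the group's own parameters $\eps_j>0$ and $\kappa\ge0$.
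\item[(iii)] For $w=c$ and $|\hat y|\ge1$ they are $O(1/|\hat y|)$, with a constant depending only on the first list.
\end{itemize}
\end{lemma}

\begin{proof}
Each $|\lambda_i|$ with $i\le p$ is at least a positive multiple of $1+y^2$, the multiple depending only on earlier parameters. Every denominator contains such a factor, while the numerators grow at most linearly in $y$. For (i), the group's own $\lambda_j$ are bounded below and the numerators contain some $\eps_j$. For (ii), use $|\lambda_j|\ge\eps_j\eta_t$ within the group. For (iii), use this together with $|\lambda_i|\ge|\chi_i/\chi_{i-1}|\hat y^2$ for $i\le K$. For $K<i\le p$ use $|\lambda_i|\ge|c-c'|$, where $c'$ belongs to the group of $i$.
\end{proof}

\subsection{Counting the zeros}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
We prove the following by induction on $j$, on every sheet $\Sigma_k$ with $k\ge j$. The zeros of $\Phi_j$ are nondegenerate. They consist of one zero near each zero of $\Phi_{j-1}$ and, if $j=p+t$ is active, a copy of the zeros of $\Psi_t(s,\hat y)$ near each line of its group on $\Sigma_k$. Moreover $|R_j|<|P_j|^2$ at the heights $\pm\theta_\omega$, $1\le\omega\le\Omega$.

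We have $P_1=1$ and $R_1=0$. If $j$ is not active, then $P_j=\lambda_jP_{j-1}$ and $R_j=\lambda_j^2R_{j-1}$, and there is nothing to prove. Let $j=p+t$ be active. By Lemma \ref{lem:ratio}(ii) we only need to consider a compact range of heights, independent of the $\eps$'s and the $\kappa$ of the group. Our assertions are open conditions on this range. So we may take $\kappa=0$ until the group is finished.

\emph{Step 1: the limit $\eps_j\to0$.} Put $\lambda^0=\ii(w-c)+(-1)^t\psi$. On $\Sigma_k$ it vanishes exactly on the lines of the group. The function $P_j$ is a linear form and $R_j$ a quadratic form in $(\lambda^0,\eps_j)$, with leading coefficients $P_{j-1}$ and $R_{j-1}$. Hence $\Phi_j\to(\lambda^0)^2\Phi_{j-1}$, which settles everything away from the lines.

Near a line substitute $w=c+\eps_js$. Since $\psi=O((w-c)^2)$, the function $\Phi_j/M_j^2$ tends to a polynomial $\tilde\Psi(s,\hat y)$. It is quadratic in $s$, with leading coefficient $-\Phi_{j-1}/M_{j-1}^2$, where $M_p=\chi_K$. If this coefficient has no real zero, then no zeros of $\Phi_j$ approach the line with $s\to\infty$. It thus suffices to show that the coefficient has no real zero, that $\tilde\Psi$ has nondegenerate zeros matching those of $\Psi_t$, and that the inequality holds in the limit at the heights $\pm\theta_\omega$.

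\emph{Step 2: comparison with the model.} Fix a line. By Lemma \ref{lem:ratio}(i), the ratios of all earlier groups tend to zero on it. So $P_h/\Pi_h\to1$ uniformly for $h\le p$. By Lemma \ref{lem:ratio}(iii), all three claims hold outside an interval $|\hat y|\le Z$, with $Z$ depending only on the first list.

Every earlier group has even length. It splits into consecutive pairs of indices, for which
\[
\lambda_i\lambda_{i+1}=-\big((c-c')^2+(\psi'+\kappa'y^2)^2\big)(1+o(1))
\]
uniformly on the line. Here primes mark the data of that group. Hence the argument of $P_p$ tends uniformly to $0$ or $\pi$. If $i>K$, then $\kappa'$ comes after $Y_e$, so this product tends to a negative constant on $|\hat y|\le Z$. The parameters of the indices up to $K$ come before $Y_e$. Therefore, as polynomials in $\hat y$,
\[
P_h/\chi_h\to\hat y^{2h-2}\quad(h\le K),\qquad P_p/\chi_K\to *\,\hat y^{d},
\]
and the sign of this star does not depend on the line.

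Put $\tilde f_0=P_p/\chi_K$ and
\[
\tilde g_t=\sum_{h<K}\frac{P_h}{\chi_h}\,(g_{t,2h-2}+g_{t,2h-1}\hat y)\,\ell_{h+1}\cdots\ell_{j-1}.
\]
Then $P_j=\lambda_jP_{j-1}+M_j\tilde g_t$. The part $R'_j$ of $R_j$ that comes from the present group satisfies
\[
R'_j=\lambda_j^2R'_{j-1}+2S_{j-1,j}L_{j-1}L_j\lambda_j+S_{jj}L_j^2 .
\]
So $\tilde\Psi$ is given by \eqref{eq:model}, formed with $\tilde f_0$ and the $\tilde g_t$, plus the terms from the $S_{ab}$ of earlier groups. Here $b_t=\beta_tL_j^2$, and $a_t=2\alpha L_{j-1}L_j$ for $t\ge2$.

The polynomials $\tilde f_0,\tilde g_t$ tend to polynomials $f_0,g_t$ as in Section \ref{sec:model}. For a fine group we choose the $g_{1,u}$ to obtain Remark \ref{rem:fine} on its single line. If $l\in\{0,m-1\}$, the signs of all $\ell_i$ with $i<j$ are the same on all lines. In that case we choose the signs of the $g_{t,u}$ so that all real roots are positive.

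A term from an earlier group is a ratio times $L_aL_b(\Pi_aP_{aj})(\Pi_bP_{bj})$. The factor $\Pi_aP_{aj}$ is a sum over some of the paths in $P_j$. On $|\hat y|\le Z$ each path contributes $O(M_j(1+|s|))$, and $O(M_j(1+|s\tilde f_0|))$ if $t=1$. So these terms add $o(1+s^2)$ to $\tilde\Psi$, and $o(1+|s\tilde f_0|^2)$ if $t=1$.

Let $t\ge2$. Then $\tilde\Psi\to\Psi_t$ coefficientwise, and $\Psi_t$ has no zero at $s=\infty$. Lemma \ref{lem:model}(ii) and the compactness of $\R\mathbb P^1\times[-Z,Z]$ give the first two claims.

Let $t=1$. The leading coefficient is nonzero because $\Phi_p/\Pi_p^2\to1$. Near the roots of $f_1$ we argue as before. Away from them $\tilde f_0$ and $\tilde f_1=\tilde g_1-\eta_1\tilde f_0$ have almost real arguments, so
\[
|\ii s\tilde f_0+\tilde f_1|^2\ge\tfrac12\big(|s\tilde f_0|^2+|\tilde f_1|^2\big).
\]
This dominates all other terms, so there are no further zeros.

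At the heights $\pm\theta_\omega$ we have $\hat y\to0$, $\hat y=\pm T^*_\omega$ or $|\hat y|\to\infty$. All of these are away from the roots of $f_1,\dots,f_r$. By Lemma \ref{lem:model}(i) the square dominates there, which is the third claim. This completes the induction.

\emph{Step 3: conclusion.} Summing Lemma \ref{lem:model}(ii) over the four lines and the sheets $k\ge j$ gives the weights \eqref{eq:weight}. The zeros lie near lines, so they have depth $l$ and lie on only one sheet. Their heights have order $Y_eT_{t,u}$, which lies between $\theta_\omega$ and $\theta_{\omega+1}$ for a root of offset $\omega$.

Finally replace the cylinder by the ellipsoid $|z|^2+\delta^2y^2=1$ with $\delta\to0$. On a fixed compact range of heights this is a small perturbation. Outside it $|R_k|<|P_k|^2$ by Lemma \ref{lem:ratio}(ii). Using $\delta y$ as the new height gives the required chain on the unit sphere.
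\end{proof}

\section{Distribution of the nodes}\label{sec:proof}

In this section $n$ is large. For bounded $n$, Theorem \ref{thm:main} is vacuous once $C$ is large.

\subsection{Choosing a plan}

Suppose the numbers $\omega_e$ are given. A \emph{task} consists of an epoch $e$, a depth $l$, an interval $I\subset[\omega_{e-1},\omega_e]$ of integers, and a nonnegative even \emph{demand} for each offset in $I$. A plan \emph{fulfils} the tasks if each group that is not idle serves a task with its epoch and depth, and the weights of the roots add up to the demand for every task and offset.

\begin{lemma}\label{lem:plan}
Let $n/50\le m\le n/4$. Suppose there are $O(n^{3/5})$ tasks with $\sum|I|=O(n)$, and each epoch has total demand at most $n^{13/5}$. There is a constant $C'$, depending only on the implied constants, such that some plan fulfils the tasks whenever the total demand is at most $\frac{32}{3}m^3-C'n^{14/5}$.
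\end{lemma}

\begin{proof}
Suppose a task has remaining demand $D$, and we have a sequence of roots of weights at most $V$ and total weight at most $D-V|I|$. Assign them to offsets in increasing order, moving on whenever the next root does not fit. Each offset is left with a demand less than $V$ when we move on, so all roots get assigned. We use this rule in three rounds. Let $K_1\sim2n^{4/5}$ be odd and $m'=m-C_1n^{4/5}$, with a constant $C_1\ge1$ chosen below.

\emph{First round.} Treat the tasks in the order of their epochs, and let $K_e$ be the last index used before epoch $e$. For a task of total demand $D$ put $D'=D-32m|I|$, and skip the task if $D'\le64m$. Otherwise open an ordinary group at the first unused index. Let $V(r)$ be its total weight if it has $r$ active indices and all $d_t=d$. Take the least $r$ with $V(r)\ge D'$, and add one more index if $r$ is odd.

Now lower the $d_t$ in steps of two until the total weight is at most $D'$. This happens at the latest when all $d_t=2$. Indeed, by \eqref{eq:weight} the total is then at most $64m$ if $r=1$, and at most $V(r-1)$ if $r\ge2$. Each step removes at most $64m$. So the remaining demand is $O(n|I|)$ for this task, and $O(n^2)$ altogether.

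We claim that this round ends before the index $m'$. Otherwise stop it at $m'$. In every group, including an unfinished one, $V(r-1)<D$. Hence all but four of its indices $j$ account for a demand of at least $32(2K_e-3)(m-j)$ each. For $j\le\min(m',K_e+m/2)$ we have $K_e(m-j)\ge n^{4/5}m/4$. The bound on the demand of an epoch therefore shows that it uses $O(n^{4/5})$ indices. Thus $K_e=j-O(n^{4/5})$, and the total demand is at least
\[
\sum_{K_1<j\le m'}64\,j\,(m-j)-O(n^{14/5})=\tfrac{32}{3}m^3-O(n^{14/5}).
\]
This is a contradiction if $C'$ is large in terms of $C_1$.

\emph{Second round.} Put $L=C_2n^{3/5}$ with $C_2\ge1$. Use ordinary groups with two indices and $r=1$, placed in $[m-2L+1,m-L]$. Each has any even number of roots up to $d\ge n^{4/5}$, of weights between $8L$ and $16L$. With them we reduce the demand of each task to $O(L|I|)$. This needs
\[
O(n^{3/5})+O\big(n^2/(Ln^{4/5})\big)=O(n^{3/5})
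\]
groups, with a constant independent of $C_2$. So they fit if $C_2$ is large.

\emph{Third round.} The remaining demands are even and add up to $O(n^{8/5})$. We meet them exactly by fine groups with two indices. Each has up to $d/2\ge n^{4/5}$ roots of weight $2$, so $O(n^{4/5})$ groups suffice. They fit between $m'$ and $m-2L$ if $C_1$ is large. The unused indices form idle groups.
\end{proof}

\subsection{Proof of the main result}

By Lemma \ref{lem:parity} we only need to realize vectors that satisfy the parity condition.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Write $n=4m+n_0$ with $n_0\equiv-1,0,1$ or $2\pmod8$ and $n_0=4n^{4/5}+O(1)$. Then $\frac{32}{3}m^3=N-O(n^{14/5})$. Put $\Omega=\lfloor n_0/2\rfloor+1$, so that $n'=\Omega+2(m-1)$.

Given a plan, we apply Propositions \ref{prop:chain} and \ref{prop:real}(a) and Lemma \ref{lem:raise} with
\[
\Theta=\{\theta_1,\dots,\theta_\Omega\}\cup\{-\theta_1,\dots,-\theta_{\Omega-2}\}.
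\]
This set has at most $n_0$ elements. A zero of depth $l$ and offset $\omega$ gives a node of level $\omega+2l$, provided that $\omega\le\Omega-2$ or $l=m-1$. The other real nodes are two of level $\Omega-2+2l$ for each $0\le l<m$, and one of level $n'$ if $n\equiv2\pmod4$. Subtract these from the $\rho_i$. Since all $\rho_i$ are positive, nonnegative even demands remain.

List the demand by increasing level and cut it into $q=O(n^{2/5})$ portions with even entries and total at most $n^{13/5}$ each. Portion $e$ is supported in $[i_{e-1},i_e]$, where $0=i_0\le\dots\le i_q=n'$. We include $n'-2$ and $n'-1$ among the $i_e$. Write $i_e=\omega_e+2l_e$ with integers satisfying $\omega_0=0$, $\omega_q=\Omega$ and
\[
n^{-1/5}(i_e-i_{e-1})\le\omega_e-\omega_{e-1}\le i_e-i_{e-1}.
\]
This is possible. The smallest allowed increments have sum at most $n^{4/5}+O(q)<\Omega$, the largest have sum $n'\ge\Omega$, and we can pass between them in steps of two. The last two nonzero increments equal $1$. Hence $\omega_e>\Omega-2$ implies $l_{e-1}=l_e=m-1$.

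The intervals $[\omega_{e-1},\omega_e]+2l$ with $l_{e-1}\le l\le l_e$ cover the integers in $[i_{e-1},i_e]$, and $O(n^{1/5})$ of them suffice. Shrinking these to disjoint intervals splits portion $e$ into $O(n^{1/5})$ tasks of epoch $e$. Altogether $\sum|I|=O(n)$. For large $C$, Lemma \ref{lem:plan} gives a plan that fulfils these tasks. The resulting pencil has the prescribed signature type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Put $m=\lfloor n/40\rfloor$. Write $n=16m+4\iota+n_0$ with $\iota\in\{0,1\}$ and $n_0\equiv-1,0,1$ or $2\pmod8$. Then $n_0\ge n'$. If $n\equiv2\pmod4$, subtract one from $\rho_{n'}$. Since $\rho\ge2$, there is a lowest level $i_*$ with positive remaining demand. If $\iota=1$, subtract two at this level.

Cut the rest into portions as before. Make each portion a single task of depth $0$, with offset $i-i_*$ for level $i$, so that $\Omega=n'-i_*$. For large $C$, Lemma \ref{lem:plan} and Propositions \ref{prop:chain} and \ref{prop:real}(b) apply. They give a pencil of size $16m$ whose nodes have index $0$ and lie near the unit sphere, at the prescribed heights in $(0,1/4)$.

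If $\iota=1$, take also the pencil of Proposition \ref{prop:real}(a) with $m=1$. It has size $4$ and two real nodes, and its linear form is good outside a small cap containing them. By an affine map, move its sphere to the ellipsoid $\frac49|z|^2+4y^2=1$, with the cap at height $-0.45$. The cap then lies inside the unit sphere, and the nodes of the first pencil lie inside the ellipsoid. The two surfaces meet near $y^2=5/32$, where both linear forms are good. Glue the pencils by Lemma \ref{lem:glue}. All nodes keep index $0$.

Let $\Theta$ consist of $\theta_1,\dots,\theta_\Omega$ and $i_*$ further heights in $(-0.49,-0.46)$. The sum of the linear forms is good at these heights. Apply Lemma \ref{lem:raise} with the origin moved to $(0,0,-0.49)$. The nodes of offset $\omega$ get level $i_*+\omega$, and the two nodes in the cap get level $i_*$. If $n\equiv2\pmod4$, one node of level $n'$ is added. This is the prescribed signature type.
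\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Put $k=\lfloor n/2\rfloor$ and let $N'\sim N$. The vectors with sum at most $N'$ that satisfy the parity condition number $\mathrm e^{o(n)}(N/2)^k/k!$, whether or not we require positive entries. By Lemma \ref{lem:parity} and Theorem \ref{thm:main}(a), the same estimate holds for the number of signature types. Stirling's formula gives the claim.
\end{proof}

\begin{rem}
In part (a), positivity is needed only to absorb the nodes near the south pole. So it suffices to assume $\rho_i>0$ for $i\equiv n'\pmod2$.
\end{rem}

\end{document}
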